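\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal T}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Sharp stability range for the 2D Boussinesq equations]{Global stability of hydrostatic balance and its sharp Sobolev range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study perturbations of hydrostatic balance for the Boussinesq system on $\R^2$ with only vertical dissipation and horizontal thermal diffusion. Stability was known for small perturbations in $H^2$ and in $H^1$. We remove the smallness assumption and find the exact range of Sobolev exponents. For every real $s\ge1$, an $H^s$ perturbation of any size stays bounded in $H^s$ and converges to zero in $H^s$. No integrability, moment or symmetry condition is needed. For every $0<s<1$ the equilibrium is unstable: smooth perturbations that are arbitrarily small in $H^s$ become arbitrarily large in $H^s$. If $s<\frac12$, this happens in arbitrarily short time.
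\end{abstract}
\maketitle

\section{Introduction}

This paper determines the Sobolev spaces in which a stratified fluid at rest is stable when viscosity acts only vertically and heat diffuses only horizontally. The model is the two-dimensional Boussinesq system
\[
\begin{cases}
\p_tU+U\cdot\na U=-\na P+\nu\,\p_{22}U+\Theta\mathbf e_2,\qquad x\in\R^2,\ t>0,\\
\p_t\Theta+U\cdot\na\Theta=\eta\,\p_{11}\Theta,\\
\na\cdot U=0,
\end{cases}
\]
for the velocity $U$, pressure $P$ and temperature $\Theta$, with fixed $\nu,\eta>0$. Systems of this kind describe stratified geophysical flows \cite{Pe}, and their global existence theory under partial dissipation is well developed (see, e.g., \cite{DP}). Bounds that are uniform in time are a separate matter.

The hydrostatic equilibrium is $U=0$, $\Theta=x_2$, $P=\frac12x_2^2$. A perturbation $W=(u,\theta)$ of it obeys
\begin{equation}\label{B}
\begin{cases}
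\p_tu+u\cdot\na u=-\na p+\nu\,\p_{22}u+\theta\mathbf e_2,\\
\p_t\theta+u\cdot\na\theta+u_2=\eta\,\p_{11}\theta,\\
\na\cdot u=0,\qquad W(0)=W_0=(u_0,\theta_0).
\end{cases}
\end{equation}
Ben Said, Pandey and Wu \cite{BPW} proved that a sufficiently small $H^2$ perturbation remains small in $H^2$. Zhou and Wu \cite{ZW} later lowered the regularity to $H^1$. We ask whether smallness is needed, whether the perturbation disappears as $t\to\infty$, and how far the regularity can be lowered.

Throughout, initial velocities are divergence free, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the norm and inner product of $L^2(\R^2)$, and constants $C$ may depend on $\nu$ and $\eta$. We set
\[
d(t)=\|\p_2u(t)\|_{H^1}+\|\p_1\theta(t)\|_{H^1}.
\]
A \emph{solution} is a distributional solution $W\in C([0,\infty);L^2)\cap L^\infty_{\rm loc}([0,\infty);H^1)$ of \eqref{B} with $d\in L^2_{\rm loc}([0,\infty))$.

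The obstacle for large data is the derivative $\p_1u_2$, which the dissipation does not control. In \cite{BPW} the temperature equation is used to bound $\int_0^t\|\p_1u_2\|^2$. That bound costs $\int_0^t\|\p_{111}\theta\|^2$, a quantity of top order, so the resulting inequality closes only for small data. We use a weaker quantity which can be controlled at the $H^1$ level. Let
\[
[f]_1=\int_\R\|\widehat f(\xi_1,\cdot)\|_{L^2(\R)}\,d\xi_1,\qquad
[f]_2=\int_\R\|\widehat f(\cdot,\xi_2)\|_{L^2(\R)}\,d\xi_2,
\]
and let $M_\lambda$ be the Fourier multiplier with symbol $\min\{\lambda,|\xi_1|\}$.

\begin{pro}\label{P}
For every $W_0\in H^1(\R^2)$, \eqref{B} has a unique solution, and
\begin{equation}\label{H1}
B^2:=\sup_{t\ge0}\|W(t)\|_{H^1}^2+\int_0^\infty d^2\,dt\le C\,\|W_0\|_{H^1}^2\,e^{C\|W_0\|^4}.
\end{equation}
Moreover, $G:=d^2+\|M_1u\|^2$ satisfies
\begin{equation}\label{G}
\int_0^\infty G\,dt\le CB^2(1+B^2),\qquad [u]_1^4+[u]_2^4+[\theta]_1^4\le CB^2G.
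\end{equation}
\end{pro}

We claim no novelty for the $H^1$ theory in the first sentence of Proposition \ref{P}, and we include its short proof for completeness. What matters below is the time integrability of $[u]_1^4$. It controls every Sobolev norm through a linear differential inequality, and leads to our first theorem.

\begin{thm}\label{T1}
Let $s\ge1$ be real and let $W_0\in H^s(\R^2)$ be of any size. Then the solution of \eqref{B} belongs to $C([0,\infty);H^s)$ and has the following properties.
\begin{enumerate}
\item[(a)] There is a constant $\mathcal C$, depending only on $s,\nu,\eta$ and an upper bound for $\|W_0\|_{H^1}$, such that
\[
\sup_{t\ge0}\|W(t)\|_{H^s}^2+\int_0^\infty\big(\|\p_2u\|_{H^s}^2+\|\p_1\theta\|_{H^s}^2\big)\,dt\le\mathcal C\,\|W_0\|_{H^s}^2.
\]
If $s\ge2$, then also $\int_0^\infty\|\p_1u_2\|^2\,dt\le\mathcal C\,\|W_0\|_{H^2}^2$.
\item[(b)] $\|W(t)\|_{H^s}\to0$ as $t\to\infty$.
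\item[(c)] If $W_0^n\to W_0$ in $H^s$, then the corresponding solutions satisfy $\sup_{t\ge0}\|W^n(t)-W(t)\|_{H^s}\to0$.
\end{enumerate}
\end{thm}

Part (a) with $s=2$ contains the stability theorem of \cite{BPW}. Its proof rests on a commutator bound that extracts a derivative in whichever direction we choose (Lemma \ref{comm}). In (b), the difficulty is that the temperature might settle into long horizontal layers on which diffusion has no effect. We exclude this by testing the temperature equation against a truncation of the solution.

Our second theorem shows that the range $s\ge1$ is sharp.

\begin{thm}\label{T2}
Let $0<s<1$ and $\gamma>0$. There are a divergence-free $u_0\in C_c^\infty(\R^2)$ and a time $t_*>0$ such that the solution of \eqref{B} with data $(u_0,0)$ satisfies
\[
\|u_0\|_{H^s}\le\gamma,\qquad\|u(t_*)\|_{H^s}\ge\gamma^{-1}.
\]
If $s<\frac12$, one can also require $t_*\le\gamma$.
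\end{thm}

Since the energy $\|W(t)\|^2$ never increases, the two theorems settle Lyapunov stability for all $s\ge0$: \emph{the equilibrium is stable in $H^s$ if and only if $s=0$ or $s\ge1$.} We do not decide whether every weak solution with data only in $L^2$ tends to zero. Remark \ref{generic} gives a partial result for a residual set of such data.

The threshold comes from a competition of time scales. A vertical jet of width $1/N$, height $L$ and fixed Reynolds number has $H^s$ norm of order $N^{s-\frac12}L^{-\frac12}$ and evolves on the time scale $L^2$. The temperature needs a time of order $N^2$ to damp it. A small jet can therefore evolve undisturbed when $N^{2s-1}\lesssim L\ll N$, which is possible exactly for $s<1$. Inside the jet, a compression by a factor $K$ amplifies a fine shear by a factor $K^{1-s}$ in $H^s$.

We close with related work and the origin of our tools. System \eqref{B} on $\mathbb T\times\R$ is treated in \cite{BB}. Small-data stability on $\R^2$ for other dissipation patterns is proved by Kang, Lee and Nguyen \cite{KLN} and by Du and Wan \cite{DuW}; our description of \cite{ZW} follows the latter paper. For the Navier--Stokes equations with vertical viscosity, Paicu and Zhu \cite{PZ} prove $H^2$ stability for small, symmetric, localized data. They reduce the problem to the time integrability of the enstrophy, which plays the role of $[u]_1^4$ here. Finite-energy solutions of that system are studied in \cite{DeW}. Norm inflation for Boussinesq systems in supercritical spaces appears in \cite{CX,LY}. In our problem every $s>0$ is subcritical for the isotropic scaling, so an anisotropic construction is needed.

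The cross term used to prove \eqref{G} is a frequency-truncated form of the one in \cite{BPW}. Lemma \ref{tri} is a Fourier version of the triple product inequality of Cao and Wu \cite{CW}, and the norms $[\,\cdot\,]_j$ are close to those of Paicu \cite{Pa}. Slowly varying weights are used as frequency envelopes are in \cite{Tao}. The amplification is the classical Orr mechanism, acting on an exact wave of Kelvin's type \cite{CC}. Transferring growth from a limit equation by scaling is a familiar strategy \cite{CCT}, used for anisotropic viscosity with an Euler limit in \cite{FWW}.

Section \ref{s2} establishes the anisotropic estimates and Proposition \ref{P}. Theorem \ref{T1} is proved in Section \ref{s3}, and Theorem \ref{T2} in Section \ref{s4}.

\section{Proof of Proposition \ref{P}}\label{s2}

We begin with three lemmas, which are used again in the next section. All functions are real, the Fourier transform is unitary, and $\Lambda=(-\Delta)^{1/2}$. The Cauchy--Schwarz inequality with the weight $\lambda^2+\xi_j^2$, optimized in $\lambda$, gives
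\begin{equation}\label{ag}
[f]_j^2\le C\,\|f\|\,\|\p_jf\|,\qquad j=1,2.
\end{equation}
Define
\[
\T(f,g,h)=\iint|\widehat f(\xi-\zeta)|\,|\widehat g(\zeta)|\,|\widehat h(\xi)|\,d\xi\,d\zeta.
\]
The three moduli are even functions, so $\T$ is symmetric in its arguments.

\begin{lem}\label{tri}
We have $\T(f,g,h)\le[f]_1[g]_2\|h\|$ and $\|fg\|\le[f]_1[g]_2$. If $\na\cdot\widetilde u=0$, then
\begin{equation}\label{bil}
\|\widetilde u\cdot\na W\|^2\le C\,\|\widetilde u\|\,\|\p_2\widetilde u\|\,\|W\|_{H^1}\,d.
\end{equation}
In particular, $\|u\cdot\na W\|\le C\|W\|_{H^1}d$.
\end{lem}

\begin{proof}
For fixed $k_1$ and $\zeta_2$, the function $\xi\mapsto\widehat f(k_1,\xi_2-\zeta_2)\,\widehat g(\xi_1-k_1,\zeta_2)$ has $L^2$ norm $\|\widehat f(k_1,\cdot)\|_{L^2}\|\widehat g(\cdot,\zeta_2)\|_{L^2}$. Minkowski's inequality gives $\||\widehat f|*|\widehat g|\|\le[f]_1[g]_2$, and the first two claims follow. Hence
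\[
\|\widetilde u\cdot\na W\|\le C\big([\widetilde u]_2[\na\theta]_1+[\widetilde u_1]_1[\p_1u]_2+[\widetilde u_2]_2[\p_2u]_1\big).
\]
Now use \eqref{ag} and $\p_1\widetilde u_1=-\p_2\widetilde u_2$.
\end{proof}

\begin{lem}\label{comm}
Let $u,f,g\in H^1$ with $\na\cdot u=0$. Let $m$ be a bounded real function with
\begin{equation}\label{mA}
|m(r)-m(\rho)|\le A(r)\,(1-\rho/r)\qquad\text{for }0\le\rho<r.
\end{equation}
Then for each $j\in\{1,2\}$, with $r=\max\{|\xi|,|\zeta|\}$,
\[
\big|\langle[m(\Lambda),u\cdot\na]f,g\rangle\big|\le\iint A(r)\,(|\xi_j|+|\zeta_j|)\,|\widehat u(\xi-\zeta)|\,|\widehat f(\zeta)|\,|\widehat g(\xi)|\,d\xi\,d\zeta.
\]
\end{lem}

\begin{proof}
Put $k=\xi-\zeta$. The kernel of the commutator has modulus at most $|m(|\xi|)-m(|\zeta|)|\,|\widehat u(k)\cdot\zeta|$. The first factor is at most $A(r)|k|/r$. Since $\widehat u(k)$ is a multiple of $k^\perp$,
\[
|\widehat u(k)\cdot\zeta|=|\widehat u(k)|\,\frac{|\xi_1\zeta_2-\xi_2\zeta_1|}{|k|}\le|\widehat u(k)|\,\frac{r\,(|\xi_j|+|\zeta_j|)}{|k|}.
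\]
Multiplying the two bounds proves the lemma.
\end{proof}

Because $u\cdot\na$ is skew-symmetric, we also have
\begin{equation}\label{half}
\langle u\cdot\na f,m(\Lambda)f\rangle=\tfrac12\langle[m(\Lambda),u\cdot\na]f,f\rangle.
\end{equation}
Call $a:[0,\infty)\to[0,\infty)$ a \emph{weight of order} $\sigma\ge1$ if $a(r)$ is nondecreasing and $r^{-\sigma}a(r)$ is nonincreasing. Write $f^a=a(\Lambda)f$ and
\[
E_a=\|W^a\|^2,\qquad D_a=\nu\|\p_2u^a\|^2+\eta\|\p_1\theta^a\|^2.
\]

\begin{lem}\label{wt}
Let $a$ be a bounded weight of order $\sigma$ and let $W\in H^1$ with $\na\cdot u=0$. Then
\begin{align}
|\langle u\cdot\na\theta,a(\Lambda)^2\theta\rangle|&\le\tfrac14D_a+C_\sigma\big([u]_2^4+[\theta]_1^4+\|\p_1\theta\|^2\big)E_a,\label{wth}\\
|\langle u\cdot\na u,a(\Lambda)^2u\rangle|&\le\tfrac14D_a+C_\sigma[u]_1^4E_a.\label{wu}
\end{align}
\end{lem}

\begin{proof}
For $\rho<r$ we have $0\le a(r)^2-a(\rho)^2\le a(r)^2(1-(\rho/r)^{2\sigma})$. So $m=a^2$ satisfies \eqref{mA} with $A=2\sigma a^2$. Apply \eqref{half} and Lemma \ref{comm}. By symmetry it suffices to integrate over $|\xi|\ge|\zeta|$, where we use $a(|\xi|)\le2^\sigma\big(a(|\zeta|)+a(|\xi-\zeta|)\big)$. This gives
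\[
|\langle u\cdot\na f,a(\Lambda)^2f\rangle|\le C_\sigma\big(\T(u,f^a,\p_jf^a)+\T(u^a,f,\p_jf^a)+\T(u^a,\p_jf,f^a)\big).
\]
For $f=\theta$ take $j=1$. By Lemma \ref{tri} and \eqref{ag}, the three terms add up to at most
\begin{align*}
&\big([u]_2[\theta^a]_1+[u^a]_2[\theta]_1\big)\|\p_1\theta^a\|+[u^a]_2[\theta^a]_1\|\p_1\theta\|\\
&\qquad\le C\big([u]_2+[\theta]_1\big)E_a^{1/4}D_a^{3/4}+C\|\p_1\theta\|E_a^{1/2}D_a^{1/2}.
\end{align*}
For $f=u$ take $j=2$, and use $|\zeta_2|\le|\xi_2|+|\xi_2-\zeta_2|$ in the third term. Each term is then at most
\[
2\,\T(u,u^a,\p_2u^a)\le2[u]_1[u^a]_2\|\p_2u^a\|\le C[u]_1E_a^{1/4}D_a^{3/4}.
\]
Young's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P}]
By \eqref{bil}, every solution has $\p_tW\in L^2_{\rm loc}([0,\infty);L^2)$. We may therefore test \eqref{B} with $a(\Lambda)^2W$ for any bounded real function $a$. The pressure drops out and the two coupling terms cancel, so
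\begin{equation}\label{Ea}
E_a'+2D_a=-2\langle u\cdot\na W,a(\Lambda)^2W\rangle.
\end{equation}
The choice $a=1$ gives
\begin{equation}\label{en}
\|W(t)\|^2+2\int_0^t\big(\nu\|\p_2u\|^2+\eta\|\p_1\theta\|^2\big)\,d\tau=\|W_0\|^2.
\end{equation}

To construct a solution, project \eqref{B} and its data onto divergence-free velocities and frequencies $|\xi|\le n$. The resulting ordinary differential equation satisfies \eqref{Ea} and \eqref{en}, so its solution is global. Take $a(r)=\min\{r,n\}$. In two dimensions $\langle u\cdot\na u,\Delta u\rangle=0$, so only \eqref{wth} is needed. With \eqref{ag} it yields
\begin{align*}
&\frac d{dt}\|\na W\|^2+\nu\|\p_2\na u\|^2+\eta\|\p_1\na\theta\|^2\\
&\qquad\le C(1+\|W_0\|^2)\big(\|\p_2u\|^2+\|\p_1\theta\|^2\big)\|\na W\|^2.
\end{align*}
Gronwall's inequality and \eqref{en} give \eqref{H1} uniformly in $n$. By \eqref{bil}, the time derivatives are bounded in $L^2(0,T;L^2)$ for each $T$. The Aubin--Lions lemma gives a subsequence that converges in $C([0,T];L^2_{\rm loc})$, and its limit is a solution satisfying \eqref{H1}.

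Let $W+\widetilde W$ be another solution, possibly with different data. By \eqref{bil},
\begin{align*}
\frac12\frac d{dt}\|\widetilde W\|^2+\nu\|\p_2\widetilde u\|^2&\le\|\widetilde u\cdot\na W\|\,\|\widetilde W\|\\
&\le C(Bd)^{1/2}\|\p_2\widetilde u\|^{1/2}\|\widetilde W\|^{3/2}.
\end{align*}
Hence
\begin{equation}\label{lip}
\|\widetilde W(t)\|\le\|\widetilde W(0)\|\exp\Big(C\int_0^t(Bd)^{2/3}\,d\tau\Big),
\end{equation}
where $B$ and $d$ refer to $W$ alone. This proves uniqueness.

We turn to \eqref{G}. With $\mathbb P$ the Leray projection,
\[
\p_tu_2=\nu\p_{22}u_2+\p_{11}\Delta^{-1}\theta-(\mathbb P(u\cdot\na u))_2.
\]
For $M=M_\lambda$, the temperature equation gives
\[
\frac d{dt}\langle M\theta,Mu_2\rangle+\|Mu_2\|^2=\langle M(\eta\p_{11}\theta-u\cdot\na\theta),Mu_2\rangle+\langle M^2\theta,\p_tu_2\rangle.
\]
We have $\|M^2\theta\|\le\|\p_{11}\theta\|\le d$ and $|\langle M^2\theta,\p_{11}\Delta^{-1}\theta\rangle|\le\|\p_1\theta\|^2$. By Lemma \ref{tri}, the last term above is thus at most $C(1+B)d^2$. Also $|\langle M\theta,Mu_2\rangle|\le B^2$. Young's inequality and integration in time give, uniformly in $\lambda$,
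\begin{equation}\label{cross}
\int_0^\infty\|M_\lambda u_2\|^2\,dt\le C(1+B)B^2+\int_0^\infty\|M_\lambda(\eta\p_{11}\theta-u\cdot\na\theta)\|^2\,dt.
\end{equation}
For $\lambda=1$ the last integrand is at most $C(1+B^2)d^2$. Since $\|M_1u_1\|\le\|\p_2u_2\|\le d$, the first bound in \eqref{G} follows.

Finally, split $u=u^\flat+u^\sharp$ according to whether $|\xi_1|\le1$ or $|\xi_1|>1$. Both $\|\p_1u^\flat\|$ and $\|u^\sharp\|$ are at most $\|M_1u\|$. By \eqref{ag},
\[
[u]_1^2\le C\big(\|u^\flat\|\,\|\p_1u^\flat\|+\|u^\sharp\|\,\|\p_1u^\sharp\|\big)\le CB\|M_1u\|.
\]
Also $[u]_2^2+[\theta]_1^2\le CBd$, which finishes the proof of \eqref{G}.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{s3}

The uniform bounds follow from Proposition \ref{P} and Lemma \ref{wt}. Most of this section concerns the convergence to zero, for which we treat low, intermediate and high frequencies separately.

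\begin{proof}[Proof of Theorem \ref{T1}]
For a bounded weight $a$ of order $\sigma$, \eqref{Ea}, Lemma \ref{wt} and \eqref{G} give $E_a'+D_a\le C_\sigma(1+B^2)\,G\,E_a$. Therefore
\begin{equation}\label{tame}
E_a(t)+\int_0^tD_a\,d\tau\le\exp\big(C_\sigma B^2(1+B^2)^2\big)\,E_a(0).
\end{equation}
If $a$ is any weight of order $\sigma$, so is $\min\{a,n\}$. By monotone convergence, \eqref{tame} holds for all weights. The choice $a(r)=r^s$, together with \eqref{en} and \eqref{H1}, proves the first estimate in (a). If $s\ge2$, then
\begin{align*}
\|\p_1(\eta\p_{11}\theta-u\cdot\na\theta)\|&\le\eta\|\p_1\theta\|_{H^2}+C[\p_1u]_2[\na\theta]_1+\|u\|_{L^\infty}\|\na\p_1\theta\|\\
&\le\eta\|\p_1\theta\|_{H^2}+C\big(B+\|u\|_{H^2}\big)d.
\end{align*}
Letting $\lambda\to\infty$ in \eqref{cross} gives the second estimate in (a).

Next take $a_R(r)=r^s\min\{1,r/R\}$, a weight of order $s+1$. Then \eqref{tame} gives
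\begin{equation}\label{tail}
\sup_{t\ge0}\int_{|\xi|\ge R}|\xi|^{2s}|\widehat W(\xi,t)|^2\,d\xi\le\mathcal C\,\|a_R(\Lambda)W_0\|^2.
\end{equation}
The right side tends to zero as $R\to\infty$, uniformly for $W_0$ in a compact subset of $H^s$. In particular $W\in C([0,\infty);H^s)$. Moreover, it suffices to prove (b) and (c) with the $L^2$ norm in place of the $H^s$ norm.

We now show that $\|W(t)\|\to0$. In this part, constants may depend on $B$. Since $G$ is integrable, there are times $t_n\to\infty$ with $G(t_n)\to0$. Fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and let $S_\lambda=\chi(\Lambda/\lambda)$. The functions $\chi(r/\lambda)$ and $\chi(r/\lambda)^2$ satisfy \eqref{mA} with a constant $A$ independent of $\lambda$. To see this, use the mean value theorem when $\rho\ge r/2$ and boundedness otherwise.

For the low frequencies, \eqref{Ea}, \eqref{half}, Lemmas \ref{tri} and \ref{comm}, and \eqref{G} give
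\begin{align*}
\frac d{dt}\|S_\lambda W\|^2&\le C\big(\T(u,u,\p_2u)+\T(u,\theta,\p_1\theta)\big)\\
&\le C\big([u]_1+[\theta]_1\big)[u]_2\,d\le CG,
\end{align*}
with $C$ independent of $\lambda$. Integrate from a time $T$, let $\lambda\to0$, and then let $T\to\infty$. We obtain
\begin{equation}\label{low}
\lim_{\lambda\to0}\ \limsup_{t\to\infty}\|S_\lambda W(t)\|=0.
\end{equation}

For the intermediate frequencies, fix $\lambda<1$ and put $Q=S_{1/\lambda}-S_\lambda$. Its symbol is supported in $\lambda\le|\xi|\le2/\lambda$, where $\xi_2^2+\min\{1,\xi_1^2\}\ge\lambda^2$. Hence $\|Qu\|^2\le\lambda^{-2}G$, and $Qu(t_n)\to0$ in $L^2$. Also $Qu_2=\p_1\psi$, where the stream function $\psi$ of $Qu$ satisfies $\|\psi\|^2\le\lambda^{-4}G$. The function $\vartheta=Q\theta$ solves
\[
\p_t\vartheta+u\cdot\na\vartheta-\eta\p_{11}\vartheta=-\p_1\psi-[Q,u\cdot\na]\theta.
\]
For $\delta>0$, let $\beta_\delta$ be the convex function defined by $\beta_\delta(0)=0$ and $\beta_\delta'(r)=\max\{-\delta,\min\{\delta,r\}\}$. Test the equation with $\phi=\beta_\delta'(\vartheta)\in H^1$, which satisfies $\|\phi\|\le\|\theta\|$ and $\|\p_1\phi\|\le\|\p_1\theta\|$. The transport term vanishes and the diffusion term has a good sign. Lemmas \ref{tri} and \ref{comm} then give
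\begin{align*}
\frac d{dt}\int\beta_\delta(\vartheta)\,dx&\le\|\psi\|\,\|\p_1\phi\|+C[u]_2\big([\phi]_1\|\p_1\theta\|+[\theta]_1\|\p_1\phi\|\big)\\
&\le C_\lambda G,
\end{align*}
where $C_\lambda$ does not depend on $\delta$.

Since $\vartheta$ has bounded frequency support, $\|\vartheta(t_n)\|_{L^\infty}\le C_\lambda[\theta(t_n)]_1\to0$. Thus $\beta_\delta(\vartheta(t_n))=\frac12\vartheta(t_n)^2$ for large $n$. For all $T$ and $\delta$ it follows that
\[
\limsup_{n\to\infty}\tfrac12\|\vartheta(t_n)\|^2\le\int\beta_\delta(\vartheta(T))\,dx+C_\lambda\int_T^\infty G\,dt.
\]
As $0\le\beta_\delta(r)\le\min\{r^2/2,\delta|r|\}$, the first term on the right tends to zero with $\delta$. Letting $T\to\infty$ afterwards, we conclude that $\|QW(t_n)\|\to0$.

The high frequencies satisfy $\|(1-S_{1/\lambda})W\|\le\lambda B$. Hence
\[
\limsup_{n\to\infty}\|W(t_n)\|\le\limsup_{t\to\infty}\|S_\lambda W(t)\|+\lambda B,
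\]
and \eqref{low} shows that $\|W(t_n)\|\to0$. Since $\|W(t)\|$ is nonincreasing, (b) follows.

For (c), \eqref{lip} shows that $W^n\to W$ in $C([0,T];L^2)$ for every $T$. For $t\ge T$, \eqref{en} gives $\|W^n(t)-W(t)\|\le\|W^n(T)\|+\|W(T)\|$. Therefore
\[
\limsup_{n\to\infty}\ \sup_{t\ge0}\|W^n(t)-W(t)\|\le2\|W(T)\|,
\]
and the right side tends to zero as $T\to\infty$.
\end{proof}

\begin{rem}\label{generic}
Let $V_0\in H^1$ and $n\ge1$. By (b), \eqref{lip} and \eqref{en}, there are a time $T$ and an open $L^2$ ball around $V_0$ such that every solution starting in the ball has $\|W(t)\|\le1/n$ for $t\ge T$. The union $\mathcal U_n$ of these balls is open and dense in the space of $L^2$ data. Let $W_0$ belong to the residual set $\bigcap_n\mathcal U_n$. Then any weak-$*$ limit in $L^\infty(0,\infty;L^2)$ of solutions whose data tend to $W_0$ in $L^2$ converges to zero in $L^2$ as $t\to\infty$, outside a null set of times.
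\end{rem}

\section{Proof of Theorem \ref{T2}}\label{s4}

The proof has two parts. We first show that thin jets converge to solutions of an equation with neither pressure nor temperature. We then show that this equation amplifies $s$ horizontal derivatives by an arbitrarily large factor. In this section the subscripts $z,y,\tau$ denote partial derivatives.

Fix $\mu>0$ and a function $\Psi\in C_c^\infty(\R^2)$ of $(z,y)$ that is odd in $z$. Put $(w_0,v_0)=(-\Psi_y,\Psi_z)$. For $N,L>0$ set
\[
\eps=\frac1{NL},\qquad A=\frac{\nu}{\mu L},\qquad T=\frac LA,\qquad(z,y,\tau)=\Big(Nx_1,\frac{x_2}L,\frac tT\Big).
\]
Let $(u,\theta)$ solve \eqref{B} with $u_0(x)=A\,(\eps w_0,v_0)(z,y)$ and $\theta_0=0$. This initial velocity is divergence free. Define $w^N$ and $v^N$ by
\[
u(x,t)=A\,(\eps w^N,v^N)(z,y,\tau).
\]

\begin{lem}\label{limit}
Let $N\to\infty$ with $NL\to\infty$ and $L/N\to0$. Along a subsequence, $v^N(\tau)\rightharpoonup v(\tau)$ in $L^2(\R^2)$ for every $\tau\in[0,1]$. The limit is weakly continuous in $L^2$, belongs to $L^2(0,1;H^1)$, and satisfies
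\begin{gather}
v_\tau+vv_y+wv_z=\mu v_{yy},\qquad w=-\int_0^zv_y\,dz',\qquad v(0)=v_0,\label{hyd}\\
|v|\le\|v_0\|_{L^\infty},\qquad|v_z|\le\|\p_zv_0\|_{L^\infty}.\label{mp}
\end{gather}
\end{lem}

\begin{proof}
Constants in this proof are independent of $N$. The solution is smooth by Theorem \ref{T1}, and $u_1$ is odd in $x_1$ by uniqueness. Hence $w^N=-\int_0^zv^N_y\,dz'$, and
\begin{equation}\label{wb}
\|w^N\|_{L^2(\{|z|\le n\})}\le n\,\|v_y^N\|.
\end{equation}
The rescaled vorticity $\Omega^N=(\p_1u_2-\p_2u_1)/(AN)=v^N_z-\eps^2w^N_y$ obeys
\begin{equation}\label{Om}
\Omega^N_\tau+(w^N\Omega^N)_z+(v^N\Omega^N)_y=\mu\Omega^N_{yy}+F^N,\qquad F^N=\frac T{AN}\p_1\theta.
\end{equation}
Since $\|u_0\|^2\le CA^2L/N$, changing variables in \eqref{en} gives
\begin{gather*}
\sup_\tau\|(\eps w^N,v^N)\|^2+\int_0^1\|(\eps w_y^N,v_y^N)\|^2\,d\tau\le C,\\
\int_0^1\|F^N\|^2\,d\tau\le\frac{CT}{N^2}\le\frac{CL^2}{N^2}\to0.
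\end{gather*}
For $c\ge0$, testing \eqref{Om} with $\operatorname{sgn}(\Omega^N)(|\Omega^N|-c)_+$ yields
\begin{equation}\label{trunc}
\|(|\Omega^N(\tau)|-c)_+\|\le\|(|\Omega^N(0)|-c)_+\|+\int_0^1\|F^N\|\,d\tau'.
\end{equation}
With $c=0$, this bounds $\Omega^N$ in $L^\infty(0,1;L^2)$. Also $\eps^2w_y^N\to0$ in $L^2(0,1;L^2)$. Thus $v^N$ is bounded in $L^2(0,1;H^1)$.

To recover $v^N$ from its vorticity, we decompose test functions. Fix $\chi_0\in C_c^\infty(\R)$ with integral one. Any $\phi\in C_c^\infty(\R^2)$ can be written as
\begin{equation}\label{dec}
\phi=\p_z\Phi_n+\phi_n,\qquad\phi_n=\frac1n\chi_0\Big(\frac zn\Big)\int_\R\phi(z',y)\,dz',
\end{equation}
with $\Phi_n\in C_c^\infty(\R^2)$. Then
\[
\langle v^N,\phi\rangle=-\langle\Omega^N,\Phi_n\rangle+\eps^2\langle w^N,\p_y\Phi_n\rangle+\langle v^N,\phi_n\rangle.
\]
For fixed $n$, the first term has a time derivative bounded in $L^2(0,1)$, by \eqref{wb} and \eqref{Om}. The second term is $O(\eps)$ uniformly in time. The third is $O(n^{-1/2})$ uniformly in time and in $N$. So the functions $\langle v^N,\phi\rangle$ are equicontinuous on $[0,1]$.

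A diagonal argument now gives the stated weak convergence, with a weakly continuous limit. By the $L^2(0,1;H^1)$ bound, $v^N\to v$ strongly in $L^2(0,1;L^2_{\rm loc})$. Also $w^N\rightharpoonup w$ in $L^2(0,1;L^2_{\rm loc})$, the bound \eqref{wb} holds for $(w,v)$, and $\Omega^N\rightharpoonup v_z$. Taking $c=\|\Omega^N(0)\|_{L^\infty}$ in \eqref{trunc}, and noting that $c\to\|\p_zv_0\|_{L^\infty}$, proves the second bound in \eqref{mp}.

Since $w^N_z=-v^N_y$, we have
\[
(w^Nv^N_z)_z+(v^Nv^N_z)_y=\p_z\big((w^Nv^N)_z+((v^N)^2)_y\big).
\]
The remaining products $\eps^2w_y^Nw^N$ and $\eps^2w_y^Nv^N$ in \eqref{Om} tend to zero in $L^1_{\rm loc}$. Passing to the limit gives $\p_z\mathcal R=0$, where
\[
\mathcal R=v_\tau+(wv)_z+(v^2)_y-\mu v_{yy}.
\]
Apply \eqref{dec} to a space-time test function $\phi$. Then $\langle\mathcal R,\phi\rangle=\langle\mathcal R,\phi_n\rangle$. In the latter pairing the linear terms are $O(n^{-1/2})$, and the quadratic terms are $O(n^{-1})$ by \eqref{wb}. Hence $\mathcal R=0$, which is \eqref{hyd}.

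It remains to bound $v$. Ladyzhenskaya's inequality gives $v\in L^4((0,1)\times\R^2)$. On each strip $\{|z|\le n\}$ we have $wv_z\in L^2_\tau L^2$, so $v_\tau\in L^2_\tau H^{-1}$ there and the usual chain rule applies. Let $V=\|v_0\|_{L^\infty}$, and test \eqref{hyd} with $\chi(|z|/n)(v-V)_+$, where $\chi$ is as in Section \ref{s3}. Using $w_z+v_y=0$ and \eqref{wb}, we find
\[
\int\chi(|z|/n)\,(v(\tau)-V)_+^2\,dz\,dy\le C\int_0^1\|v_y\|\,\|v\|_{L^4(\{|z|\ge n\})}^2\,d\tau'.
\]
The right side tends to zero as $n\to\infty$. Thus $v\le V$, and likewise $v\ge-V$.
\end{proof}

\begin{lem}\label{amp}
Let $0<s<1$, $K\ge2$ and $\tau_*=1-1/K$. One can choose $\Psi$ and $\mu$ so that every $v$ with the properties listed in Lemma \ref{limit} satisfies
\[
\||\p_z|^sv(\tau_*)\|\ge\tfrac15K^{1-s}\,\||\p_z|^sv_0\|>0.
\]
\end{lem}

\begin{proof}
For an interval $J$, write
\[
|g|_J^2=\iint_{J\times J}\frac{|g(z)-g(z')|^2}{|z-z'|^{1+2s}}\,dz\,dz',\qquad\mathcal N(v)^2=\int_\R|v(\cdot,y)|_\R^2\,dy.
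\]
Then $\mathcal N(v)$ is a constant multiple of $\||\p_z|^sv\|$. Let $I=[-1,1]$ and $\delta=1/(12K)$. We take
\[
v_0(z,y)=\alpha(z)\,b(y)+h(z)\,q(y),\qquad\Psi=\int_0^zv_0\,dz',
\]
where $\alpha,b,h,q\in C_c^\infty(\R)$ have the following properties.
\begin{itemize}
\item $\alpha$ is even, $\int\alpha=0$, $|\alpha|\le1$, and $\alpha=1$ on $[-4K,4K]$.
\item $b(y)=-y$ on $I$, and $|b|\le1+\delta$.
\item $q=1$ on $I$, $0\le q\le1$, and $q$ is supported in $[-2,2]$.
\item $h$ is even, $\int h=0$, $|h|\le\delta$, and $h$ is supported in $[-\frac12,\frac12]$.
\end{itemize}
Then $\Psi$ is odd in $z$ and compactly supported, and $|v_0|\le1+2\delta$. We have $|h|_\R\le|h|_I+C_s$, so
\[
\mathcal N(v_0)\le\|b\|_{L^2}|\alpha|_\R+2|h|_I+2C_s.
\]
We can make $|h|_I$ as large as we like. Indeed, take $h=n^{-1-s/2}(h_0(z)\sin nz)'$ with a fixed even bump function $h_0$. Then $\|h\|_{L^\infty}=O(n^{-s/2})$, while $|h|_\R$ is of order $n^{s/2}$. Fix $h$ so that
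\begin{equation}\label{N0}
0<\mathcal N(v_0)\le3|h|_I.
\end{equation}
From now on, constants may depend on $K$ and $v_0$ but not on $\mu\in(0,1]$.

Let $\kappa=1/(1-\tau)$, so that $\kappa'=\kappa^2$ and $1\le\kappa\le K$ on $[0,\tau_*]$. Direct substitution shows that
\[
\bar v=\kappa\,\big(h(z/\kappa)-y\big),\qquad\bar w=\kappa z
\]
solves the two equations in \eqref{hyd} for every $\mu$. The difference $f=v-\bar v$ vanishes at $\tau=0$ on $\{|y|\le1,\ |z|\le4K\}$. It satisfies $w-\bar w=-\int_0^zf_y\,dz'$ and
\begin{equation}\label{f}
f_\tau+\bar vf_y+\bar wf_z+ff_y-\kappa f+(w-\bar w)v_z=\mu f_{yy}.
\end{equation}
The term $(w-\bar w)v_z$ loses a $y$-derivative. A steep weight in $z$ will compensate for this loss uniformly in $\mu$. Set $\lambda=\mu^{-1/2}$ and
\begin{gather*}
\varphi=\kappa^{1/3}|y|+(1+2\delta)(1-\kappa^{-2/3})+\delta(\kappa^{1/3}-1)+\frac{|z|}{4K\kappa},\\
\rho=e^{-2\lambda\varphi},\qquad\|g\|_\rho^2=\int\rho\,g^2\,dz\,dy.
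\end{gather*}
We test \eqref{f} with $\rho f$, which is permitted because $\rho$ is Lipschitz and decays exponentially. Using $\bar w_z+\bar v_y=0$ and $\bar v+\frac23f=\frac13\bar v+\frac23v$, we get
\begin{equation}\label{wen}
\begin{aligned}
\frac12\frac d{d\tau}\|f\|_\rho^2+\mu\|f_y\|_\rho^2={}&-\lambda\int\rho\,\Big(\varphi_\tau+\bar w\varphi_z+\big(\tfrac13\bar v+\tfrac23v\big)\varphi_y\Big)f^2\\
&+\kappa\|f\|_\rho^2+2\lambda\mu\int\rho\,\varphi_yff_y-\int\rho\,(w-\bar w)v_zf.
\end{aligned}
\end{equation}
The first term on the right is nonpositive. Indeed, $|\varphi_y|=\kappa^{1/3}$, $|\bar v|\le\kappa(|y|+\delta)$ and $|v|\le1+2\delta$ by \eqref{mp}, while
\[
\varphi_\tau+\bar w\varphi_z=\kappa^{1/3}\Big(\tfrac13\kappa(|y|+\delta)+\tfrac23(1+2\delta)\Big).
\]
Next, put $\Gamma=\lambda/(4K\kappa)$. For $z>0$,
\[
e^{-\Gamma z}|w-\bar w|\le\int_0^ze^{-\Gamma(z-z')}\,e^{-\Gamma z'}|f_y(z',y)|\,dz',
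\]
and similarly for $z<0$. Young's convolution inequality gives
\[
\|w-\bar w\|_\rho\le\Gamma^{-1}\|f_y\|_\rho\le4K^2\sqrt\mu\,\|f_y\|_\rho.
\]
By \eqref{mp} and $\lambda\mu=\sqrt\mu$, the last two terms in \eqref{wen} are therefore at most $C\sqrt\mu\,\|f_y\|_\rho\|f\|_\rho$. We conclude that
\[
\frac d{d\tau}\|f\|_\rho^2\le C\|f\|_\rho^2\qquad\text{on }[0,\tau_*].
\]

At $\tau=0$ we have $|f|\le2+|y|$, and $\varphi=|y|+|z|/(4K)\ge1$ wherever $f\ne0$. Hence $\|f(0)\|_\rho^2\le Ce^{-2\lambda}$. At $\tau=\tau_*$, on the rectangle $\mathcal B=\{|z|\le K,\ |y|\le1/(4K)\}$,
\[
\varphi\le\tfrac14K^{-2/3}+1-K^{-2/3}+3\delta K^{1/3}+\frac1{4K}\le1-\tfrac14K^{-2/3}.
\]
It follows that
\begin{equation}\label{close}
\|v(\tau_*)-\bar v(\tau_*)\|_{L^2(\mathcal B)}^2\le C\exp\big(-\tfrac12K^{-2/3}\mu^{-1/2}\big).
\end{equation}

Take any sequence $\mu_n\to0$ and corresponding solutions $v_n$. By \eqref{close}, Fatou's lemma and a change of variables,
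\[
\liminf_{n\to\infty}\mathcal N(v_n(\tau_*))^2\ge\int_{|y|\le\frac1{4K}}|\bar v(\cdot,y,\tau_*)|^2_{[-K,K]}\,dy=\tfrac12K^{2-2s}|h|_I^2.
\]
In view of \eqref{N0} and $3\sqrt2<5$, the lemma holds for every sufficiently small $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Choose $K\ge2$ with $K^{1-s}>10\gamma^{-2}$, and take $\Psi$ and $\mu$ from Lemma \ref{amp}. Define $\ell>0$ by
\[
\frac{\nu}{\mu\sqrt\ell}\,\||\p_z|^sv_0\|=\frac\gamma2,
\]
and set $L=\ell N^{2s-1}$. Since $0<s<1$, we have $NL=\ell N^{2s}\to\infty$ and $L/N=\ell N^{2s-2}\to0$, so Lemma \ref{limit} applies. Because $A^2LN^{2s-1}=\nu^2/(\mu^2\ell)$, a change of variables gives
\[
\|u(T\tau)\|_{H^s}^2=\frac{\nu^2}{\mu^2\ell}\int\big(N^{-2}+\xi_1^2+\eps^2\xi_2^2\big)^s\Big(|\widehat{v^N}(\xi,\tau)|^2+\eps^2|\widehat{w^N}(\xi,\tau)|^2\Big)\,d\xi.
\]
At $\tau=0$, dominated convergence shows that $\|u_0\|_{H^s}\to\gamma/2$. At $t_*=T\tau_*$, along the subsequence of Lemma \ref{limit}, weak lower semicontinuity and Lemma \ref{amp} give
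\[
\liminf_{N\to\infty}\|u(t_*)\|_{H^s}\ge\frac{\nu}{\mu\sqrt\ell}\,\||\p_z|^sv(\tau_*)\|\ge\frac{\gamma K^{1-s}}{10}>\frac1\gamma.
\]
Both inequalities of the theorem thus hold for large $N$ in the subsequence. Finally, $t_*\le\mu\ell^2N^{4s-2}/\nu$, which tends to zero when $s<\frac12$.
\end{proof}

\end{document}
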